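\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Ker}{Ker}

\title[Cubic hypersurfaces with nonzero prolongation]{Prolongations of cubic hypersurfaces and compositions of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang, and later Fu, Jeong and Zak, characterized the secant varieties of Severi varieties, among irreducible cubics with nonzero Hessian and smooth reduced singular locus, by the existence of a nonzero prolongation. Both proofs rest on the classification of nonsingular projective varieties with nonzero prolongation. We give a short direct proof. The prolongation puts the cubic in a normal form, and the smoothness of the singular locus reduces this form to Hurwitz's theorem on composition algebras.
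\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are complex and finite-dimensional. Let $f \in \Sym^3 W^*$ be a symmetric trilinear form such that the polynomial $F(w) := f(w,w,w)$ is irreducible. Write $Y \subset \BP W$ for the cubic hypersurface $F=0$ and $\widehat{Y} \subset W$ for its affine cone. We say that $Y$ has {\em nonzero Hessian} if the bilinear form $f(w,\cdot,\cdot)$ is nondegenerate for a general $w \in W$. Examples are the secant varieties of the four Severi varieties
$$v_2(\BP^2) \subset \BP^5, \quad \BP^2 \times \BP^2 \subset \BP^8, \quad {\rm Gr}(2,6) \subset \BP^{14}, \quad {\mathbb O}\BP^2 \subset \BP^{26}.$$
Hwang \cite{Hw} proposed to recognize these four cubics by the following kind of symmetry.

\begin{definition}
Let $\aut(\widehat{Y})$ be the Lie algebra of endomorphisms $\varphi$ of $W$ such that $\varphi(w)$ is tangent to $\widehat{Y}$ at every nonsingular point $w$. A {\em prolongation} is a symmetric bilinear map $A: W \times W \to W$, written $(x,y) \mapsto A_{xy}$, such that $A_x : y \mapsto A_{xy}$ lies in $\aut(\widehat{Y})$ for every $x \in W$. Prolongations form a vector space $\aut(\widehat{Y})^{(1)}$.
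\end{definition}

The purpose of this article is to give an elementary proof of the following theorem. Here $\Sing(Y)$ carries its reduced structure, and nothing is assumed about the singular scheme.

\begin{theorem}\label{t.main}
Let $Y \subset \BP W$ be an irreducible cubic hypersurface with nonzero Hessian such that
\begin{itemize}
\item[(a)] $\Sing(Y)$ is nonsingular; and
\item[(b)] $\aut(\widehat{Y})^{(1)} \neq 0$.
\end{itemize}
Then $Y$ is the secant variety of one of the four Severi varieties.
\end{theorem}

This contains the main result of \cite{Hw} (Theorem 1.6 there), in which (b) is replaced by the nonvanishing of a certain subspace $\Xi^a_Y \subset \aut(\widehat{Y})^{(1)}$ for some $a \neq \frac14$. The statement above is due to Fu, Jeong and Zak \cite{FJZ}. We will see in Remark \ref{r.Xi} that the two hypotheses are in fact equivalent.

The proofs in \cite{Hw} and \cite{FJZ} have a common plan. An analysis of the Gauss map shows that $Y$ is the secant variety of one component of $\Sing(Y)$. This component is then identified by going through the classification of nonsingular nondegenerate varieties with nonzero prolongation, a difficult theorem of Fu and Hwang \cite{FH12, FH18}.

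Our proof needs neither of these steps, nor Zak's theorems on secant varieties. It has two parts. In the first, which does not use (a), identities satisfied by a prolongation produce a singular point $e$ of $\widehat{Y}$ such that $A_e$ is diagonalizable. Its eigenspaces give a normal form for $F$ (Theorem \ref{t.normal}). In the second, (a) shows that a family of quadratic forms appearing in the normal form has constant rank. A dimension count then exhibits $F$ as a $3 \times 3$ determinant over a composition algebra. Apart from basic algebraic geometry, we quote only the two classical facts stated in Section \ref{s.Severi}.

Several ingredients have earlier sources. The vector $p(w)$ of Section \ref{s.basic}, and the idea of looking for singular points in the span of $w$ and $p(w)$, come from Propositions 3.8 and 5.3 of \cite{Hw}. The eigenspace decomposition imitates the Peirce decomposition of a Jordan algebra. Cubics shaped like our normal form, built from Clifford modules, occur in \cite{dWVP}. The translations and the $\C^*$-action used below appear in Sections 2 and 3 of \cite{FH18}. Lemma \ref{l.rank} is a special case of a theorem of Graham \cite{Gr}, which extends Theorem 1.2 of Ilic and Landsberg \cite{IL}. Whatever we need from these works is proved here.

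\begin{notation}
For $x,y \in W$, put $f_x := f(x,\cdot,\cdot) \in \Sym^2 W^*$ and $f_{xy} := f(x,y,\cdot) \in W^*$. The affine cone over $\Sing(Y)$ is then $\{w \in W, \ f_{ww} = 0\}$. A quadratic form $q$ and its symmetric bilinear form are denoted by the same letter, so that $q(u) = q(u,u)$, and $\Null(q)$ is its null space.
\end{notation}

\section{Severi varieties in terms of compositions of quadratic forms}\label{s.Severi}

We first record how the four cubics will be recognized. Let $\BA$ be the complexification of one of the real algebras ${\mathbb R}, \C, {\mathbb H}, {\mathbb O}$, with its norm $\nu(u) = u \bar{u}$. We use the following facts.

\begin{itemize}
\item[(H)] (Hurwitz's theorem; see Chapter 1 of \cite{SV}.) A nonzero unital complex algebra, not necessarily associative, with a nondegenerate multiplicative quadratic form is isomorphic to one of the four pairs $(\BA,\nu)$.
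\item[(S)] (See Chapter IV of \cite{Za} or Section 3 of \cite{La}.) The determinant of $3\times 3$ Hermitian matrices over $\BA$, namely the cubic form
$$z_1z_2z_3 - \sum_{i=1}^3 z_i \nu(u_i) + 2\nu(u_1u_2,u_3), \qquad z_i \in \C, \ u_i \in \BA,$$
defines the secant variety of the Severi variety of dimension $2 \dim \BA$.
\end{itemize}

\begin{proposition}\label{p.Hurwitz}
Let $U_1,U_2,U_3$ be vector spaces of the same positive dimension, with nondegenerate quadratic forms $\nu_1,\nu_2,\nu_3$. Let $\mu : U_1 \times U_2 \to U_3$ be a bilinear map with $\nu_3(\mu(u_1,u_2)) = \nu_1(u_1)\nu_2(u_2)$. Then the cubic form
\begin{equation}\label{e.det}
z_1z_2z_3 - \sum_{i=1}^3 z_i \nu_i(u_i) + 2\nu_3(\mu(u_1,u_2),u_3)
\end{equation}
on $\C^3 \oplus U_1 \oplus U_2 \oplus U_3$ defines the secant variety of a Severi variety.
\end{proposition}

\begin{proof}
We use Kaplansky's trick \cite{Ka}. Choose $e_1 \in U_1$ and $e_2 \in U_2$ with $\nu_i(e_i) = 1$. The maps $\mu(\cdot,e_2) : U_1 \to U_3$ and $\mu(e_1,\cdot) : U_2 \to U_3$ preserve the quadratic forms, so they are bijective. If we identify the three spaces by these maps, $\mu$ becomes a product on $U_3$ with unit $\mu(e_1,e_2)$, for which $\nu_3$ is multiplicative. Now apply (H) and (S).
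\end{proof}

\section{Prolongations and singular points of a cubic hypersurface}\label{s.basic}

From now on, $Y$ is an irreducible cubic with nonzero Hessian and $A$ is a nonzero prolongation. For each $x \in W$, the cubic polynomial $w \mapsto f(A_{xw},w,w)$ vanishes on $\widehat{Y}$. Hence there is $\chi \in W^*$ with
\begin{equation}\label{e.chi}
3f(A_{xw},w,w) = \chi(x)F(w).
\end{equation}
Polarizing in $w$, we obtain for all $x,y,u,v \in W$ the identity
$$f(A_{xy},u,v) + f(y,A_{xu},v) + f(y,u,A_{xv}) = \chi(x)f(y,u,v),$$
which we call $E(x;y,u,v)$.

\begin{lemma}\label{l.B}
Put $B_{xy} := A_{xy} - \frac12 \chi(x)y - \frac12 \chi(y)x$. Then
\begin{itemize}
\item[(1)] $f(B_{xy},u,v) = f(x,y,B_{uv})$ for all $x,y,u,v \in W$;
\item[(2)] if $f_{xy} = 0$, then $2A_{xy} = \chi(x)y + \chi(y)x$.
\end{itemize}
\end{lemma}

\begin{proof}
In the combination
$$E(x;y,u,v) + E(y;x,u,v) - E(u;x,y,v) - E(v;x,y,u),$$
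the terms containing $A_{xu}, A_{xv}, A_{yu}, A_{yv}$ cancel, and what remains is twice (1). If $f_{xy} = 0$, then (1) gives $B_{xy} \in \Null(f_u)$ for all $u$, so $B_{xy} = 0$.
\end{proof}

\begin{remark}\label{r.Xi}
The space $\Xi^a_Y$ of \cite{Hw} consists of the prolongations of the form $A_{xy} = a\chi(x)y + a\chi(y)x + h(f_{xy})$ with $h \in \Hom(W^*,W)$. By Lemma \ref{l.B} (1), the map $B: \Sym^2 W \to W$ vanishes on the kernel of $f: \Sym^2 W \to W^*$, so $B = h \circ f$ for some $h$. Thus $\aut(\widehat{Y})^{(1)} = \Xi^{1/2}_Y$.
\end{remark}

\begin{proposition}\label{p.e}
There exists $e \in W$ with $f_{ee} = 0$ and $\chi(e) = 1$.
\end{proposition}

\begin{proof}
For $w \in W$, put $p = p(w) := A_{ww} - \frac12\chi(w)w$. From $E(w;w,w,u)$ and (\ref{e.chi}),
\begin{equation}\label{e.p}
f(w,p,u) = -\tfrac16 F(w)\chi(u) \quad \mbox{for all } u \in W.
\end{equation}
As the Hessian is nonzero, this shows that $p \equiv 0$ if and only if $\chi = 0$. Since $A \neq 0$, neither is identically zero. Their degrees are less than 3, so
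\begin{equation}\label{e.nonzero}
\chi(w)\,p(w) \neq 0 \quad \mbox{for a general } w \in \widehat{Y}.
\end{equation}

Let $w \in \widehat{Y}$. Then $f_{wp} = 0$ by (\ref{e.p}), and Lemma \ref{l.B} (2) gives
\begin{equation}\label{e.wp}
2A_{wp} = \chi(w)p + \chi(p)w.
\end{equation}
Using these two relations in $E(w;w,p,u)$, we get $f_{pp} + \frac12\chi(p)f_{ww} = 0$. So the two vectors $x = p \pm \lambda w$, where $\lambda^2 = \frac12\chi(p)$, satisfy $f_{xx} = 0$.

Suppose that the proposition is false. Then $\chi$ annihilates both vectors, hence also $p$. The quadratic form $\chi(p(w))$ thus vanishes on $\widehat{Y}$, and therefore on $W$. By polarization, $\chi(A_{wu}) = \frac12\chi(w)\chi(u)$, that is, $\chi(B_{wu}) = -\frac12\chi(w)\chi(u)$. For arbitrary $w,u \in W$, Lemma \ref{l.B} (1) and (\ref{e.p}) now give
$$f(B_{wp},w,u) = f(w,p,B_{wu}) = \tfrac{1}{12}F(w)\chi(w)\chi(u) = -\tfrac12\chi(w)f(p,w,u).$$
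Hence $A_{wp} = B_{wp} + \frac12\chi(w)p$ lies in $\Null(f_w)$. It follows that $A_{wp} = 0$ for a general $w \in W$, and so for all $w \in W$. Then (\ref{e.wp}) gives $\chi(w)p(w) = 0$ on $\widehat{Y}$, contradicting (\ref{e.nonzero}).
\end{proof}

\section{Proof of the normal form}\label{s.normal}

The first part of the argument ends with the following description of $F$.

\begin{theorem}\label{t.normal}
Let $Y$ be an irreducible cubic with nonzero Hessian and $\aut(\widehat{Y})^{(1)} \neq 0$. Then there are a decomposition $W = \C \oplus U \oplus V$, a nondegenerate symmetric bilinear form $\langle \cdot,\cdot \rangle$ on $V$ and a symmetric bilinear map $\gamma: U \times U \to V$ such that
\begin{equation}\label{e.normal}
F(z,u,v) = z\langle v,v \rangle - 2\langle \gamma_{uu},v \rangle \quad \mbox{and} \quad \langle \gamma_{uu},\gamma_{uu} \rangle = 0
\end{equation}
for all $z \in \C$, $u \in U$, $v \in V$. Moreover,
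\begin{itemize}
\item[(1)] $\gamma \neq 0$ and $\dim V \geq 3$;
\item[(2)] the form $q_v(u,u') := \langle \gamma_{uu'},v \rangle$ on $U$ is nondegenerate for a general $v \in V$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $e$ from Proposition \ref{p.e} and put $U := \Null(f_e) \cap \Ker(\chi)$, so that $\Null(f_e) = \C e \oplus U$. By Lemma \ref{l.B} (2), we have $A_{ee} = e$ and $A_{eu} = \frac12 u$ for $u \in U$. The identity $E(w;e,e,x)$ reads $2f(e,A_{ew},x) = 0$, so $A_e(W) \subset \Null(f_e)$. Therefore
$$W = \C e \oplus U \oplus V, \quad \mbox{where } V := \Ker(A_e),$$
and $A_e$ acts on the summands by $1, \frac12, 0$. By $E(e;\cdot,\cdot,\cdot)$, the form $f$ vanishes on three eigenvectors of $A_e$ unless their eigenvalues add up to $\chi(e) = 1$. Thus
$$F(ze+u+v) = 3zf(e,v,v) + 3f(u,u,v).$$
The form $\langle v,v' \rangle := 3f(e,v,v')$ is nondegenerate on $V$, because $V$ is complementary to $\Null(f_e)$. For $u,u' \in U$, let $\gamma_{uu'}$ be the $V$-component of $A_{uu'}$. The identity $E(u;e,u,x)$ reads
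$$f(u,u,x) = -2f(e,A_{uu},x).$$
Taking $x = v$ gives the first equation in (\ref{e.normal}). Taking $x = A_{uu}$ gives the second, since $3f(u,u,A_{uu}) = \chi(u)F(u) = 0$.

If $\gamma = 0$, then $z$ divides $F$. If $\gamma \neq 0$ and $\dim V \leq 2$, then the irreducible set of isotropic vectors $\{\gamma_{uu}, \ u \in U\}$ spans a line $L \subset V$ with $L = L^{\perp}$, and $F$ vanishes on the hyperplane $\C \oplus U \oplus L$. Both cases contradict the irreducibility of $F$, proving (1).

By (\ref{e.normal}), we have $zF = \langle zv - \gamma_{uu}, zv - \gamma_{uu} \rangle$. For $s \in U$, the linear automorphism
$$(z,u,v) \mapsto (z, \ u + zs, \ v + 2\gamma_{us} + z\gamma_{ss})$$
preserves $z$ and $zv - \gamma_{uu}$, hence also $F$. These translations move any point with $z \neq 0$ to one with $u = 0$. So there is a point $w = (z,0,v)$ with $\Null(f_w) = 0$. At such a point $\Null(q_v) \subset \Null(f_w)$ by (\ref{e.normal}), which proves (2).
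\end{proof}

\section{Proof of Theorem \ref{t.main} from the normal form}\label{s.proof}

We keep the notation of Theorem \ref{t.normal} and set
$$n := \dim U, \qquad d := \dim V - 2 \geq 1.$$
Let $Q \subset \BP V$ be the quadric $\langle v,v \rangle = 0$, which is irreducible and nonsingular of dimension $d$. Polarizing $\langle \gamma_{uu},\gamma_{uu} \rangle = 0$ gives
\begin{equation}\label{e.polar}
\langle \gamma_{uu},\gamma_{uu'} \rangle = 0, \qquad \langle \gamma_{uu},\gamma_{u'u'} \rangle = -2\langle \gamma_{uu'},\gamma_{uu'} \rangle.
\end{equation}
Hypothesis (a) enters only through the next proposition.

\begin{proposition}\label{p.rank}
Assume that $\Sing(Y)$ is nonsingular.
\begin{itemize}
\item[(1)] If $\gamma_{uu} \neq 0$, then $\{\gamma_{uu'}, \ u' \in U\} = \gamma_{uu}^{\perp}$.
\item[(2)] The form $q_v$ has rank $d$ for every $[v] \in Q$.
\end{itemize}
\end{proposition}

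\begin{proof}
By (\ref{e.normal}), the cone over $\Sing(Y)$ is the set of solutions of
\begin{equation}\label{e.sing}
\langle v,v \rangle = 0, \qquad zv = \gamma_{uu}, \qquad q_v(u,\cdot) = 0.
\end{equation}
Let $\Sigma$ be its open subset $v \neq 0$, with the reduced structure. It is nonsingular by assumption. It contains $C := \{(0,0,v), \ [v] \in Q\}$, and $\pi(z,u,v) := (0,0,v)$ is a retraction $\pi: \Sigma \to C$. The $\C^*$-action $t \cdot (z,u,v) := (t^2z,tu,v)$ preserves $\Sigma$ and $\pi$, and $t \cdot x$ tends to $\pi(x)$ as $t \to 0$. Since $C$ is connected, so is $\Sigma$. The set where ${\rm d}\pi$ is surjective is open, is invariant and contains $C$. Hence $\pi$ is a submersion everywhere.

By (\ref{e.polar}) and (\ref{e.sing}), the open subset $z \neq 0$ of $\Sigma$ consists of the points $z(1,u,\gamma_{uu})$ with $z \neq 0$ and $\gamma_{uu} \neq 0$. It is nonempty, so $\dim \Sigma = n+1$. The image of ${\rm d}\pi$ at $(1,u,\gamma_{uu})$ is $\{\gamma_{uu'}, \ u' \in U\}$, while the tangent space of $C$ at $\gamma_{uu}$ is $\gamma_{uu}^{\perp}$. This proves (1).

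We first prove (2) for $v = \gamma_{uu} \neq 0$. By (\ref{e.polar}) and (1), the form $q_v$ is the pull-back of $-2\langle \cdot,\cdot \rangle$ by the surjection $U \to v^{\perp}$, $u' \mapsto \gamma_{uu'}$. Since $\langle \cdot,\cdot \rangle$ has rank $d$ on $v^{\perp}$, so does $q_v$.

For any $[v] \in Q$, let $K_v$ be the kernel of ${\rm d}\pi$ at $(0,0,v)$. Its dimension is $(n+1)-(d+1) = n-d$. Differentiating (\ref{e.sing}), we see that its elements $(z',u',0)$ satisfy $z'v = 0$ and $q_v(u',\cdot) = 0$. Thus $K_v \subset \Null(q_v) \subset U$. As $\Sigma$ is stable under scalar multiplication, $K_v$ depends only on $[v]$, and the spaces $U/K_v$ form a vector bundle of rank $d$ on $Q$. The closed set
$$D := \{[v] \in Q, \ q_v \mbox{ is degenerate on } U/K_v\}$$
is locally defined in $Q$ by a single determinant. If it is nonempty, it has codimension at most 2 in $\BP V$ and meets every plane. So to prove (2), it suffices to find a plane disjoint from $D$.

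Choose $u$ with $\gamma_{uu} \neq 0$. Since $q_{\gamma_{uu}}$ has rank $d>0$, there is $u'$ with $c := \langle \gamma_{uu},\gamma_{u'u'} \rangle \neq 0$. By (\ref{e.polar}), the vector $v = x_0\gamma_{uu} + 2x_1\gamma_{uu'} + x_2\gamma_{u'u'}$ satisfies $\langle v,v \rangle = 2c(x_0x_2 - x_1^2)$. These vectors therefore form a plane in $\BP V$, which meets $Q$ in the conic $(x_0,x_1,x_2) = (s^2,st,t^2)$. Every point of this conic has the form $[\gamma_{u''u''}]$ with $u'' = su + tu'$, and we have seen that such points are not in $D$.
\end{proof}

The following bound holds for any linear family of quadratic forms $q_v$, $v \in V$, on an $n$-dimensional space $U$.

\begin{lemma}\label{l.rank}
If $q_v$ has the same rank $r>0$ at all points $[v]$ of an irreducible projective variety $X \subset \BP V$, then $\dim X \leq n-r$.
\end{lemma}

\begin{proof}
The spaces $\Null(q_v)$ form a vector bundle of rank $n-r$ on $X$. Fix $[v_0] \in X$ and $u_0 \in U$ with $q_{v_0}(u_0) \neq 0$, and put $\sigma := q_{v_0}(u_0,\cdot) \in U^*$. The closed subset of $X$ where $\sigma$ annihilates $\Null(q_v)$ contains $[v_0]$ and is locally defined by $n-r$ equations. An irreducible component $Z$ of it through $[v_0]$ thus has $\dim Z \geq \dim X - (n-r)$.

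For $[v] \in Z$, there is a unique $u(v) \in U/\Null(q_v)$ with $q_v(u(v),\cdot) = \sigma$. By Cramer's rule, $\sigma(u(v))$ is a regular function of $v \neq 0$, homogeneous of degree $-1$. So $[v] \mapsto \sigma(u(v))\,v$ is a morphism from the projective variety $Z$ to the vector space $V$. It must be constant, with value $\sigma(u_0)v_0 \neq 0$. Hence $Z$ is the single point $[v_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorem \ref{t.normal} (2), there is $v_0 \in V$ such that $q_{v_0}$ is nondegenerate and $\langle v_0,v_0 \rangle = 1$. Choose $v' \in v_0^{\perp}$ with $\langle v',v' \rangle = -1$. The vectors $v_1 := \frac12(v_0+v')$ and $v_2 := \frac12(v_0-v')$ are isotropic, and $\langle v_1,v_2 \rangle = \frac12$. Put
$$U_1 := \Null(q_{v_1}), \qquad U_2 := \Null(q_{v_2}), \qquad U_3 := v_1^{\perp} \cap v_2^{\perp} \subset V.$$
By Proposition \ref{p.rank} (2), both $U_1$ and $U_2$ have dimension $n-d$. Since $U_1 \cap U_2 \subset \Null(q_{v_0}) = 0$, we have $n \leq 2d$. Lemma \ref{l.rank} with $X = Q$ and $r = d$ gives the opposite inequality. Therefore
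$$U = U_1 \oplus U_2, \qquad \dim U_1 = \dim U_2 = \dim U_3 = d.$$

Let $u \in U_i$ with $i = 1$ or $2$. By definition, $\gamma_{uu'} \in v_i^{\perp}$ for all $u' \in U$, so Proposition \ref{p.rank} (1) gives $\gamma_{uu} \in \C v_i$. We can thus define quadratic forms $\nu_i$ on $U_i$ and a bilinear map $\mu: U_1 \times U_2 \to U_3$ by
$$\gamma_{u_iu_i} = \nu_i(u_i)\,v_i \ \ (i = 1,2), \qquad \nu_3(u_3) = -\langle u_3,u_3 \rangle, \qquad \mu(u_1,u_2) = 2\gamma_{u_1u_2}.$$
The form $\nu_3$ is nondegenerate. So are $\nu_1$ and $\nu_2$, because $2q_{v_0}(u_1+u_2) = \nu_1(u_1) + \nu_2(u_2)$. The second equation in (\ref{e.polar}), with $u = u_1$ and $u' = u_2$, says that
$$\nu_3(\mu(u_1,u_2)) = \nu_1(u_1)\nu_2(u_2).$$
Finally, write $z = z_3$, $u = u_1+u_2$ and $v = z_2v_1 + z_1v_2 + u_3$. Then
\begin{align*}
z\langle v,v \rangle &= z_1z_2z_3 - z_3\nu_3(u_3), \\
2\langle \gamma_{uu},v \rangle &= z_1\nu_1(u_1) + z_2\nu_2(u_2) - 2\nu_3(\mu(u_1,u_2),u_3).
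\end{align*}
By (\ref{e.normal}), $F$ is the cubic form (\ref{e.det}), and Proposition \ref{p.Hurwitz} completes the proof.
\end{proof}

\begin{thebibliography}{dWVP}

\bibitem[dWVP]{dWVP} B. de Wit and A. Van Proeyen, Special geometry, cubic polynomials and homogeneous quaternionic spaces, Comm. Math. Phys. {\bf 149} (1992), 307--333.

\bibitem[FH12]{FH12} B. Fu and J.-M. Hwang, Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity, Invent. Math. {\bf 189} (2012), 457--513.

\bibitem[FH18]{FH18} B. Fu and J.-M. Hwang, Special birational transformations of type $(2,1)$, J. Algebraic Geom. {\bf 27} (2018), 55--89.

\bibitem[FJZ]{FJZ} B. Fu, Y. Jeong and F. L. Zak, A characterization of secant varieties of Severi varieties among cubic hypersurfaces, arXiv:2002.05566.

\bibitem[Gr]{Gr} W. Graham, Nonemptiness of symmetric degeneracy loci, arXiv:math/0305159.

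\bibitem[Hw]{Hw} J.-M. Hwang, Prolongations of infinitesimal automorphisms of cubic hypersurfaces with nonzero Hessian, arXiv:1612.09020.

\bibitem[IL]{IL} B. Ilic and J. M. Landsberg, On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties, arXiv:alg-geom/9611025.

\bibitem[Ka]{Ka} I. Kaplansky, Infinite-dimensional quadratic forms admitting composition, Proc. Amer. Math. Soc. {\bf 4} (1953), 956--960.

\bibitem[La]{La} J. M. Landsberg, On degenerate secant and tangential varieties and local differential geometry, arXiv:alg-geom/9412012.

\bibitem[SV]{SV} T. A. Springer and F. D. Veldkamp, {\em Octonions, Jordan algebras and exceptional groups}, Springer, Berlin, 2000.

\bibitem[Za]{Za} F. L. Zak, {\em Tangents and secants of algebraic varieties}, Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., Providence, 1993.

\end{thebibliography}

\end{document}
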